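\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bH}{\mathbf H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\tr}[1]{{}^t\!#1}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Hloc}{\mathrm{(H)}_{loc}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of Green's matrices]
{A short construction of Green's matrices for strongly elliptic systems}
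\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hofmann and Kim on the existence,
uniqueness and estimates of Green's matrix in an arbitrary domain of $\bR^n$,
$n\ge3$, for divergence form systems whose solutions obey interior
De Giorgi--Nash estimates. Green's matrix is obtained as the energy pairing of
two functions of finite energy, each supplied by the Hahn--Banach theorem and
the Lax--Milgram lemma. Neither compactness nor regularity theory for
inhomogeneous systems is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:I}
This article is concerned with Green's matrix of a strongly elliptic operator
$L$ in divergence form, with bounded measurable coefficients, in an arbitrary
domain $\Omega\subset\bR^n$, $n\ge3$. Hofmann and Kim
\cite[Theorems 3.1 and 4.1]{HK} proved that if the solutions of $L$ and of its
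transpose satisfy interior H\"older estimates, then Green's matrix exists, is
unique, and obeys the same interior pointwise, $L^p$ and weak $L^p$ bounds as
in the scalar case. We give a much shorter proof of this result, with the same
hypotheses and all of its conclusions. One argument serves for general domains,
for the entire space, and for $\VMO$ coefficients.

For a single equation the theory is due to Littman, Stampacchia and Weinberger
\cite{LSW} and to Gr\"uter and Widman \cite{GW}. Systems with continuous
coefficients were treated by Fuchs \cite{Fuchs} and by Dolzmann and M\"uller
\cite{DM}. The proof in \cite{HK}, like that in \cite{GW}, replaces the Dirac
mass by the average over a small ball. To control the resulting matrices, one
proves a local bound for the inhomogeneous system by a Campanato iteration,
dualizes it, and applies an $L^1$--$L^\infty$ estimate and the Caccioppoli
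inequality. One then extracts convergent subsequences, and relates the two
variables by a double limit. Later work in general domains, such as
\cite{KK,DHM}, builds on this scheme. There are also constructions of other
kinds. Ros\'en \cite{Rosen} obtains fundamental solutions in the entire space
from the functional calculus of first order systems. Barton \cite{Barton} and
Conlon, Giunti and Otto \cite{CGO} pass through operators of higher order; they
need no regularity of solutions, and their basic estimates are integrated over
the pole.

Our starting point is that the average over a ball $B_r(y)$ can be corrected
so that it has an exact mean value property. By the Hahn--Banach theorem, the
evaluation $\vec u\mapsto\vec u(y)$ extends from the solutions of the
transposed system in $B_r(y)$ to all functions of finite energy. The
Lax--Milgram lemma represents the extension by a matrix
$\vec G^r(\,\cdot\,,y)$ of energy at most $Cr^{2-n}$. Pairing this matrix with
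its counterpart for the transposed operator, in a disjoint ball $B_s(x)$, gives
\begin{equation*}
\vec G^r(x,y)=\tr{\vec G}^s(y,x)^T.
\end{equation*}
The left side does not involve $s$ and the right side does not involve $r$, so
neither side depends on either radius. The common value is Green's matrix.
Thus $\vec G^r(\,\cdot\,,y)$ is already \emph{equal} to Green's matrix outside
the ball, and the estimates can be read off from its energy bound.

Several ingredients have precedents. The Hahn--Banach theorem was used to
construct classical Green's functions by Lax \cite{Lax}; see also Garabedian
and Shiffman \cite{GS}. Representing point evaluation on a space of solutions
is the idea of the Bergman kernel. The closest use of it that we know in the
present setting is in \cite[Section 3]{Rosen}, where a fundamental solution
for coefficients independent of one variable is defined in a half space by
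duality with point evaluation in the opposite half space. We take from
\cite{GW,HK} the pairing of two approximate Green's matrices, which yields
symmetry there, and the passage from exterior energy bounds to weak $L^p$
bounds. As in \cite[Lemma 3.2]{DHM}, we identify potentials only almost
everywhere, which suffices. What we add is the corrected average, which turns
the pairing into an exact formula for Green's matrix.

The paper is arranged as follows. Section~\ref{sec:P} recalls the property (H)
and the energy space. Section~\ref{sec:G} contains the construction and ends
with the main result, Theorem~\ref{thm:main}. Sections~\ref{sec:E} and
\ref{sec:V} record the cases of the entire space and of $\VMO$ coefficients.
Besides the two functional analytic results just named, we use only the
Sobolev and Poincar\'e inequalities, Morrey's Dirichlet growth theorem and
Lebesgue's differentiation theorem. No result of \cite{HK} enters the proofs.

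We do not revisit the boundary decay estimates of \cite[Section 4.2]{HK}, which
require further hypotheses. As in \cite{HK}, the case $n=2$ is excluded; here
the reason is the Sobolev inequality \eqref{eq:sob}.

\section{Preliminaries}\label{sec:P}
\subsection{Strongly elliptic systems}
Let $n\ge3$. Repeated indices are summed. We consider the operator
\begin{equation*}
(L\vec u)^i=-D_\alpha(A^{\alpha\beta}_{ij}D_\beta u^j),\qquad i=1,\ldots,N,
\end{equation*}
whose coefficients are real measurable functions on $\bR^n$ such that, for
some $\lambda,\Lambda>0$,
\begin{equation}\label{eq:ell}
A^{\alpha\beta}_{ij}(x)\xi^j_\beta\xi^i_\alpha\ge\lambda\abs{\vec\xi}^2,
\qquad
\sum_{i,j,\alpha,\beta}\abs{A^{\alpha\beta}_{ij}(x)}^2\le\Lambda^2,
\qquad\forall x\in\bR^n,\ \vec\xi\in\bR^{N\times n}.
\end{equation}
The transpose $\tr L$ has the coefficients $A^{\beta\alpha}_{ji}$, which also
satisfy \eqref{eq:ell}. Solutions are always weak solutions. We write $B_r(x)$
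for the open ball and $\overline{\vec u}_{x,r}$ for the mean of $\vec u$ over
it.

\begin{definition}\label{def:H}
The operator $L$ has the \emph{property} (H), with constants $\mu_0,H_0>0$, if
every solution $\vec u\in W^{1,2}(B_R(x))^N$ of $L\vec u=0$, in any ball
$B_R(x)$, satisfies
\begin{equation}\label{eq:H}
\int_{B_r(x)}\abs{D\vec u}^2\le H_0\Bigl(\frac rs\Bigr)^{n-2+2\mu_0}
\int_{B_s(x)}\abs{D\vec u}^2,\qquad 0<r<s\le R.
\end{equation}
\end{definition}

Necessarily $\mu_0\le1$. Otherwise, letting $r\to0$ at Lebesgue points of
$\abs{D\vec u}^2$ would show that all solutions are constant, whereas the
Dirichlet problem in a ball has nonconstant solutions. The letter $C$ stands
for constants depending only on $n,N,\lambda,\Lambda,\mu_0,H_0$, and $C_p$ may
also depend on $p$.

The property (H) is used only through the following standard lemma.

\begin{lemma}\label{lem:morrey}
Let $L$ have the property \textup{(H)}, and let $\vec u\in W^{1,2}(B_R(x))^N$
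solve $L\vec u=0$. Then $\vec u$ has a continuous representative in $B_R(x)$,
and
\begin{gather}
\label{eq:holder}
\abs{\vec u(x)-\vec u(z)}\le C\abs{x-z}^{\mu_0}R^{1-n/2-\mu_0}
\norm{D\vec u}_{L^2(B_R(x))}\quad\text{if }\abs{x-z}<2R/3,\\
\label{eq:mean}
\abs{\vec u(x)-\overline{\vec u}_{x,R}}\le CR^{1-n/2}
\norm{D\vec u}_{L^2(B_R(x))}.
\end{gather}
\end{lemma}
\begin{proof}
Morrey's theorem \cite[Theorem 7.19]{GT} states that if $w\in W^{1,1}(U)$,
$0<\mu\le1$, and $\int_{B_\rho}\abs{Dw}\le K\rho^{n-1+\mu}$ for all balls
$B_\rho\subset U$, then $w$ is continuous and
$\osc_{B_\rho}w\le C(n,\mu)K\rho^\mu$ for all such balls. Take
$U=B_{2R/3}(x)$. If $B_\rho(z)\subset U$, then $B_{\rho+R/3}(z)\subset B_R(x)$,
so the Cauchy--Schwarz inequality and \eqref{eq:H} give
\begin{equation*}
\int_{B_\rho(z)}\abs{D\vec u}\le
C\rho^{n-1+\mu_0}R^{1-n/2-\mu_0}\norm{D\vec u}_{L^2(B_R(x))}.
\end{equation*}
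This proves \eqref{eq:holder}. Applied in smaller balls with other centers, it
also proves continuity in all of $B_R(x)$. For \eqref{eq:mean}, average the
inequality
\begin{equation*}
\abs{\vec u(x)-\overline{\vec u}_{x,R}}\le\abs{\vec u(x)-\vec u(z)}
+\abs{\vec u(z)-\overline{\vec u}_{x,R}}
\end{equation*}
over $z\in B_{R/2}(x)$, and use \eqref{eq:holder} and the Poincar\'e inequality
in $B_R(x)$.
\end{proof}

Point values of a solution will always refer to its continuous representative.

\subsection{The energy space}
Let $\Omega\subset\bR^n$ be open and put $2^*=2n/(n-2)$. The space
$Y^{1,2}(\Omega)$ consists of the functions $u\in L^{2^*}(\Omega)$ with
$Du\in L^2(\Omega)$, normed by
$\norm u_{L^{2^*}(\Omega)}+\norm{Du}_{L^2(\Omega)}$. The closure of
$C_c^\infty(\Omega)$ in it is $Y^{1,2}_0(\Omega)$. We set
$\bH=Y_0^{1,2}(\Omega)^N$ and $\norm{\vec u}_\bH=\norm{D\vec u}_{L^2(\Omega)}$.
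The Sobolev inequality
\begin{equation}\label{eq:sob}
\norm{\vec u}_{L^{2^*}(\Omega)}\le C\norm{\vec u}_\bH,\qquad
\forall\vec u\in\bH,
\end{equation}
shows that $\bH$ is a Hilbert space. By \eqref{eq:ell}, the form
\begin{equation*}
\cB(\vec u,\vec v)=\int_\Omega A^{\alpha\beta}_{ij}D_\beta u^jD_\alpha v^i
\end{equation*}
satisfies
$\abs{\cB(\vec u,\vec v)}\le\Lambda\norm{\vec u}_\bH\norm{\vec v}_\bH$ and
$\cB(\vec u,\vec u)\ge\lambda\norm{\vec u}_\bH^2$. By the Lax--Milgram lemma,
each bounded linear functional $\ell$ on $\bH$ equals $\cB(\vec v,\,\cdot\,)$
for a unique $\vec v\in\bH$, and
$\norm{\vec v}_\bH\le\lambda^{-1}\norm\ell$. The form of $\tr L$ is $\cB$ with
its arguments interchanged.

\section{Green's matrix in an arbitrary domain}\label{sec:G}
In this section both $L$ and $\tr L$ have the property (H), with constants
$\mu_0,H_0$. We put
\begin{equation*}
d_x=\dist(x,\partial\Omega),\qquad \bar d_{x,y}=\min(d_x,d_y,\abs{x-y}),
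\end{equation*}
where $d_x=\infty$ if $\Omega=\bR^n$; negative powers of $\infty$ are $0$.

\subsection{Truncated Green's matrix}
\begin{lemma}\label{lem:M}
For $y\in\Omega$ and $0<r<d_y$ there is a linear map
$M_{y,r}\colon\bH\to\bR^N$ such that
\begin{gather}
\label{eq:M1}
M_{y,r}\vec u=\vec u(y)\quad\text{if }\tr L\vec u=0\text{ in }B_r(y),\\
\label{eq:M2}
\abs{M_{y,r}\vec u-\overline{\vec u}_{y,r}}\le
Cr^{1-n/2}\norm{D\vec u}_{L^2(B_r(y))},\qquad\forall\vec u\in\bH.
\end{gather}
\end{lemma}
\begin{proof}
Consider the subspace of those $\vec u\in\bH$ that solve $\tr L\vec u=0$ in
$B_r(y)$. On it, by \eqref{eq:mean}, each component of the linear map
$\vec u\mapsto\vec u(y)-\overline{\vec u}_{y,r}$ is dominated by the seminorm
$Cr^{1-n/2}\norm{D\vec u}_{L^2(B_r(y))}$. By the Hahn--Banach theorem, each
component extends to $\bH$ with the same bound. Add $\overline{\vec u}_{y,r}$
to the extension.
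\end{proof}

Fix one such map for each $y$ and $r$; no regularity of the choice is needed.
By H\"older's inequality and \eqref{eq:sob} we have
$\abs{\overline{\vec u}_{y,r}}\le Cr^{1-n/2}\norm{\vec u}_\bH$, so $M_{y,r}$
has norm at most $Cr^{1-n/2}$. The Lax--Milgram lemma therefore provides
$\vec G^r_k(\,\cdot\,,y)\in\bH$, $k=1,\ldots,N$, with
\begin{gather}
\label{eq:Gr}
\cB(\vec G^r_k(\,\cdot\,,y),\vec u)=(M_{y,r}\vec u)^k,\qquad
\forall\vec u\in\bH,\\
\label{eq:energy}
\norm{\vec G^r_k(\,\cdot\,,y)}_{Y^{1,2}(\Omega)}\le Cr^{1-n/2}.
\end{gather}
The matrix $\vec G^r(\,\cdot\,,y)=(G^r_{jk}(\,\cdot\,,y))$ with these columns
will be called a \emph{truncated Green's matrix}. If $\vec u$ vanishes in
$B_r(y)$, then $M_{y,r}\vec u=0$ by \eqref{eq:M1}. Hence
\begin{equation}\label{eq:sol}
L\vec G^r_k(\,\cdot\,,y)=0\quad\text{in }\Omega\setminus\overline{B_r(y)},
\end{equation}
and $\vec G^r(\,\cdot\,,y)$ is continuous there by Lemma~\ref{lem:morrey}.

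Exchanging $L$ and $\tr L$, we obtain maps $\tr M_{x,s}$ and matrices
$\tr{\vec G}^s(\,\cdot\,,x)$ for $x\in\Omega$, $0<s<d_x$. Thus
$\tr M_{x,s}\vec u=\vec u(x)$ if $L\vec u=0$ in $B_s(x)$, and
\begin{equation}\label{eq:tGs}
\cB(\vec u,\tr{\vec G}^s_l(\,\cdot\,,x))=(\tr M_{x,s}\vec u)^l,\qquad
\forall\vec u\in\bH.
\end{equation}
Everything proved below for $L$ holds for $\tr L$ as well.

\begin{remark}
The Hahn--Banach theorem can be replaced by an explicit choice. Let $\vec w$
solve $\tr L\vec w=0$ in $B_r(y)$ with $\vec w-\vec u\in W^{1,2}_0(B_r(y))^N$,
and put $M_{y,r}\vec u=\vec w(y)$. Then \eqref{eq:M1} is clear, and
\eqref{eq:M2} follows from \eqref{eq:mean} for $\vec w$, the Poincar\'e
inequality for $\vec w-\vec u$, and the bound
$\norm{D(\vec w-\vec u)}_{L^2(B_r(y))}\le
(\Lambda/\lambda)\norm{D\vec u}_{L^2(B_r(y))}$.
For the Laplacian in $\bR^n$ this choice is the spherical mean, and
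$G^r(x,y)=c_n\max(\abs{x-y},r)^{2-n}$. The next lemma then reduces to Newton's
theorem that two disjoint uniformly charged balls' surfaces interact like point
charges at their centers.
\end{remark}

\subsection{Construction of Green's matrix}
\begin{lemma}\label{lem:key}
If $x,y\in\Omega$, $0<r<d_y$, $0<s<d_x$ and $r+s\le\abs{x-y}$, then
\begin{equation}\label{eq:key}
G^r_{lk}(x,y)=\cB\bigl(\vec G^r_k(\,\cdot\,,y),
\tr{\vec G}^s_l(\,\cdot\,,x)\bigr)=\tr G^s_{kl}(y,x).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:sol}, the function $\vec u=\vec G^r_k(\,\cdot\,,y)$ solves
$L\vec u=0$ in $B_s(x)$. So $\tr M_{x,s}\vec u=\vec u(x)$, and \eqref{eq:tGs}
gives the first equality. Likewise $\vec v=\tr{\vec G}^s_l(\,\cdot\,,x)$ solves
$\tr L\vec v=0$ in $B_r(y)$. So $M_{y,r}\vec v=\vec v(y)$, and \eqref{eq:Gr}
gives the second.
\end{proof}

Let $x\ne y$. For any two radii $r,r'<\min(d_y,\abs{x-y})$, the lemma applies
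to both with the same small $s$, whence $\vec G^r(x,y)=\vec G^{r'}(x,y)$. We
\emph{define} $\vec G(x,y)$ to be this common value, and define $\tr{\vec G}$
in the same way. Then
\begin{gather}
\label{eq:equal}
\vec G(\,\cdot\,,y)=\vec G^r(\,\cdot\,,y)\quad\text{in }
\Omega\setminus\overline{B_r(y)},\qquad 0<r<d_y,\\
\label{eq:sym}
\vec G(x,y)=\tr{\vec G}(y,x)^T,\qquad x\ne y.
\end{gather}
By \eqref{eq:sym}, each estimate for $\vec G$ in the first variable yields the
same estimate in the second.

\subsection{Pointwise bound and continuity}\label{sec:point}
Let $d=\bar d_{x,y}$. Taking $r=s=d/2$ in \eqref{eq:key} and using
\eqref{eq:energy} for both factors, we get
\begin{equation}\label{eq:point}
\abs{\vec G(x,y)}\le Cd^{2-n}.
\end{equation}
Next take $r=d/4$ and $R=3d/4$. Then
$B_R(x)\subset\Omega\setminus\overline{B_r(y)}$, so \eqref{eq:holder} applies
to the columns of $\vec G^r(\,\cdot\,,y)$. By \eqref{eq:energy} and
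\eqref{eq:equal},
\begin{equation}\label{eq:Gholder}
\abs{\vec G(x,y)-\vec G(z,y)}\le C\abs{x-z}^{\mu_0}d^{2-n-\mu_0}
\quad\text{if }\abs{x-z}<d/2.
\end{equation}
The same holds in the second variable. Since $\bar d_{x,y}$ is continuous and
positive off the diagonal, $\vec G$ is jointly continuous there.

\subsection{$L^p$ and weak $L^p$ estimates}\label{sec:Lp}
Fix $y\in\Omega$ and abbreviate $\vec g=\vec G(\,\cdot\,,y)$,
$\vec g^r=\vec G^r(\,\cdot\,,y)$, $B_r=B_r(y)$, where $0<r<d_y$. For the moment
$D\vec g$ denotes the weak gradient in $\Omega\setminus\set y$, which exists by
\eqref{eq:equal}. From \eqref{eq:energy} and \eqref{eq:equal},
\begin{equation}\label{eq:ext}
\norm{\vec g}_{L^{2^*}(\Omega\setminus B_r)}
+\norm{D\vec g}_{L^2(\Omega\setminus B_r)}\le Cr^{1-n/2}.
\end{equation}
On the annulus $S=B_\rho\setminus B_{\rho/2}$, $\rho\le r$, H\"older's
inequality and \eqref{eq:ext} give
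$\norm{\vec g}_{L^p(S)}\le C\rho^{2-n+n/p}$ for $1\le p\le2^*$ and
$\norm{D\vec g}_{L^p(S)}\le C\rho^{1-n+n/p}$ for $1\le p\le2$. When the power
of $\rho$ is positive we may sum over $\rho=2^{-j}r$, $j\ge0$. Thus
\begin{equation}\label{eq:Lp}
\begin{aligned}
\norm{\vec g}_{L^p(B_r)}&\le C_p\,r^{2-n+n/p},&&1\le p<\tfrac n{n-2},\\
\norm{D\vec g}_{L^p(B_r)}&\le C_p\,r^{1-n+n/p},&&1\le p<\tfrac n{n-1}.
\end{aligned}
\end{equation}
Chebyshev's inequality and \eqref{eq:ext} give
\begin{equation}\label{eq:weak}
\begin{aligned}
\abs{\set{\abs{\vec g}>r^{2-n}}}&\le\abs{B_r}
+r^{2n}\int_{\Omega\setminus B_r}\abs{\vec g}^{2^*}\le Cr^n,\\
\abs{\set{\abs{D\vec g}>r^{1-n}}}&\le\abs{B_r}
+r^{2n-2}\int_{\Omega\setminus B_r}\abs{D\vec g}^2\le Cr^n.
\end{aligned}
\end{equation}
Finally, $\vec g-\vec g^r$ vanishes outside $\overline{B_r}$. Inside $B_r$ we
bound $\vec g$ by \eqref{eq:Lp}, and $\vec g^r$ by \eqref{eq:energy} and
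H\"older's inequality. The result is
\begin{equation}\label{eq:conv}
\norm{\vec g-\vec g^r}_{L^1(\Omega)}\le Cr^2,\qquad
\norm{D\vec g-D\vec g^r}_{L^1(\Omega)}\le Cr.
\end{equation}
Letting $r\to0$, we see that $\vec g\in W^{1,1}_{loc}(\Omega)^{N\times N}$ and
that $D\vec g$ is its weak gradient in all of $\Omega$.

\subsection{Properties of Green's matrix}
We can now state the main result. It contains \cite[Theorem 4.1]{HK}, where
$d_y/2$ stands in place of $d_y$ in the ranges of \eqref{eq:T3}--\eqref{eq:T5}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\bR^n$ be open, $n\ge3$, and let $L$ and $\tr L$ have the
property \textup{(H)}. There is exactly one continuous $N\times N$ matrix
function $\vec G$ on $\set{(x,y)\in\Omega\times\Omega:x\ne y}$ with the
following two properties.
\begin{enumerate}
\item[(i)] For every $x\in\Omega$, $\vec G(x,\,\cdot\,)$ is locally integrable
in $\Omega$.
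\item[(ii)] For every $\vec f\in C_c^\infty(\Omega)^N$, the potential
$\vec u(x)=\int_\Omega\vec G(x,y)\vec f(y)\,dy$ lies in $Y_0^{1,2}(\Omega)^N$,
and $\cB(\vec u,\vec\phi)=\int_\Omega\vec f\cdot\vec\phi$ for all
$\vec\phi\in C_c^\infty(\Omega)^N$.
\end{enumerate}
For every $y\in\Omega$, the matrix $\vec G(\,\cdot\,,y)$ belongs to
$W^{1,1}_{loc}(\Omega)^{N\times N}$ and satisfies
\begin{equation}\label{eq:delta}
\int_\Omega A^{\alpha\beta}_{ij}D_\beta G_{jk}(\,\cdot\,,y)D_\alpha\phi^i
=\phi^k(y),\qquad\forall\vec\phi\in C_c^\infty(\Omega)^N.
\end{equation}
If $\eta\in C_c^\infty(\Omega)$ equals $1$ in a neighborhood of $y$, then
\begin{equation}\label{eq:bdry}
(1-\eta)\vec G(\,\cdot\,,y)\in Y_0^{1,2}(\Omega)^{N\times N}.
\end{equation}
In addition,
\begin{gather}
\label{eq:T1}
\norm{\vec G(\,\cdot\,,y)}_{L^p(B_r(y))}\le C_p\,r^{2-n+n/p},
\qquad 0<r<d_y,\quad 1\le p<\tfrac n{n-2},\\
\label{eq:T2}
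\norm{D\vec G(\,\cdot\,,y)}_{L^p(B_r(y))}\le C_p\,r^{1-n+n/p},
\qquad 0<r<d_y,\quad 1\le p<\tfrac n{n-1},\\
\label{eq:T3}
\norm{\vec G(\,\cdot\,,y)}_{Y^{1,2}(\Omega\setminus B_r(y))}\le Cr^{1-n/2},
\qquad 0<r<d_y,\\
\label{eq:T4}
\abs{\set{x\in\Omega:\abs{\vec G(x,y)}>t}}\le Ct^{-\frac n{n-2}},
\qquad t>d_y^{2-n},\\
\label{eq:T5}
\abs{\set{x\in\Omega:\abs{D_x\vec G(x,y)}>t}}\le Ct^{-\frac n{n-1}},
\qquad t>d_y^{1-n},\\
\label{eq:T6}
\abs{\vec G(x,y)}\le C\bar d_{x,y}^{\,2-n},\qquad x\ne y,\\
\label{eq:T7}
\abs{\vec G(x,y)-\vec G(z,y)}\le
C\abs{x-z}^{\mu_0}\bar d_{x,y}^{\,2-n-\mu_0},
\qquad\abs{x-z}<\bar d_{x,y}/2.
\end{gather}
The matrix $\vec G(y,x)^T$, as a function of $(x,y)$, is Green's matrix of
$\tr L$. In particular, \eqref{eq:T1}--\eqref{eq:T7} remain true when the two
arguments of $\vec G$ are interchanged. The constants depend only on
$n,N,\lambda,\Lambda,\mu_0,H_0$, and $C_p$ also on $p$.
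\end{theorem}
\begin{proof}
Continuity and the estimates were proved in Sections~\ref{sec:point} and
\ref{sec:Lp}; for \eqref{eq:T4} and \eqref{eq:T5}, put $t=r^{2-n}$ and
$t=r^{1-n}$ in \eqref{eq:weak}. The statement about $\tr L$ is \eqref{eq:sym},
and (i) follows from it. If $\eta=1$ in $B_r(y)$, $r<d_y$, then
\eqref{eq:equal} shows that $(1-\eta)\vec G(\,\cdot\,,y)$ equals
$\vec G^r(\,\cdot\,,y)-\eta\vec G^r(\,\cdot\,,y)$. Both terms have columns in
$\bH$, which proves \eqref{eq:bdry}.

Next we prove \eqref{eq:delta} and (ii). The right side of \eqref{eq:M2} is
$Cr$ times the square root of the mean of $\abs{D\vec u}^2$ over $B_r(y)$.
Therefore
\begin{equation}\label{eq:leb}
\lim_{r\to0}M_{y,r}\vec u=\vec u(y)
\end{equation}
whenever $y$ is a Lebesgue point of $\vec u$ and of $\abs{D\vec u}^2$. This is
the case for almost every $y$ if $\vec u\in\bH$, and for every $y$ if
$\vec u\in C_c^\infty(\Omega)^N$. Taking $\vec u=\vec\phi$ in \eqref{eq:Gr} and
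letting $r\to0$, we obtain \eqref{eq:delta} from \eqref{eq:conv} and
\eqref{eq:leb}.

Given $\vec f\in C_c^\infty(\Omega)^N$, the Lax--Milgram lemma and
\eqref{eq:sob} provide $\vec u\in\bH$ with
$\cB(\vec u,\vec v)=\int_\Omega\vec f\cdot\vec v$ for all $\vec v\in\bH$.
By \eqref{eq:tGs},
\begin{equation*}
\int_\Omega\tr G^s_{kl}(y,x)f^k(y)\,dy=(\tr M_{x,s}\vec u)^l.
\end{equation*}
Let $s\to0$, and apply \eqref{eq:conv} and \eqref{eq:leb} to $\tr L$. By
\eqref{eq:sym}, the left side tends to $\int_\Omega G_{lk}(x,y)f^k(y)\,dy$ for
every $x$. The right side tends to $u^l(x)$ for almost every $x$. This proves
(ii).

For uniqueness, let $\tilde{\vec G}$ be another continuous matrix function
satisfying (i) and (ii). By density and coercivity, the two potentials of any
$\vec f\in C_c^\infty(\Omega)^N$ are the same element of $\bH$. Both are
continuous in $\Omega\setminus\supp\vec f$, so they agree at every point of
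that set. Hence, for each $x\in\Omega$,
\begin{equation*}
\int_\Omega\bigl(\vec G(x,y)-\tilde{\vec G}(x,y)\bigr)\vec f(y)\,dy=0,
\qquad\forall\vec f\in C_c^\infty(\Omega\setminus\set x)^N.
\end{equation*}
By continuity, $\vec G(x,y)=\tilde{\vec G}(x,y)$ for all $y\ne x$.
\end{proof}

\section{The fundamental matrix in $\bR^n$}\label{sec:E}
In the entire space the theorem takes the following form, which is
\cite[Theorem 3.1]{HK}.

\begin{corollary}
Let $L$ and $\tr L$ have the property \textup{(H)}. Then
Theorem~\ref{thm:main} holds for $\Omega=\bR^n$ with $Y^{1,2}(\bR^n)$ in place
of $Y^{1,2}_0(\Omega)$. The estimates \eqref{eq:T1}--\eqref{eq:T7} hold in each
variable for all $r,t>0$, with $\bar d_{x,y}=\abs{x-y}$.
\end{corollary}
\begin{proof}
Since $d_x=\infty$, we need only recall why
$Y^{1,2}(\bR^n)=Y^{1,2}_0(\bR^n)$. Let $\zeta\in C_c^\infty(\bR^n)$ equal $1$
in $B_1(0)$, and put $\zeta_R(x)=\zeta(x/R)$. For $u\in Y^{1,2}(\bR^n)$,
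\begin{equation*}
\norm{uD\zeta_R}_{L^2(\bR^n)}\le\norm{D\zeta}_{L^n(\bR^n)}
\norm u_{L^{2^*}(\bR^n\setminus B_R(0))}\to0\quad\text{as }R\to\infty.
\end{equation*}
Thus $\zeta_Ru\to u$ in $Y^{1,2}(\bR^n)$, and it remains to mollify.
\end{proof}

\section{Remarks on $\VMO$ coefficients}\label{sec:V}
\begin{definition}
The operator $L$ has the \emph{property} $\Hloc$, with constants
$\mu_0,H_0,R_c>0$, if the condition of Definition~\ref{def:H} holds for balls
of radius $R\le R_c$.
\end{definition}

Systems with $\VMO$ coefficients are the main example; see
\cite[Lemma 5.3]{HK}. Our construction also gives the theorem proved for this
class in \cite[Section 5]{HK}.

\begin{theorem}
Let $L$ and $\tr L$ have the property $\Hloc$. Then the conclusions of
Theorem~\ref{thm:main} hold with $d_x$ replaced by $r_x=\min(d_x,R_c)$ and
$\bar d_{x,y}$ by $\min(\bar d_{x,y},R_c)$. The constants $C$ and $C_p$ do not
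depend on $R_c$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:morrey} holds, with the same proof, for $R\le R_c$. Make the two
replacements throughout Section~\ref{sec:G}. That lemma is then applied only in
balls of radius less than $R_c$, and (H) is not used anywhere else.
\end{proof}

\end{document}
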